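\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\Hp}{\mathbb H^+}
\newcommand{\tr}{\operatorname{tr}}

\title[Boundary values of the subordination function]{Boundary values and Julia--Carath\'eodory derivatives for the subordination function of an operator-valued free convolution semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belinschi proved that the map defining an operator-valued subordination function $\omega$ has a finite Julia--Carath\'eodory derivative at a selfadjoint boundary value of $\omega$, provided that $\Im\omega/\|\Im\omega\|$ converges in norm to an invertible element. We show that, with no such hypothesis, the derivative is at most one in a suitable state. If the condition number of $\Im\omega$ is bounded along some sequence, we obtain an operator inequality, together with its converse. In that case the decay of $\Im\omega$ along one nontangential sequence forces $\omega$ to have a nontangential limit in norm. Belinschi's hypothesis cannot be omitted in general. We determine exactly when it can, for convolution powers over any C${}^*$-algebra and for free convolution with a matrix semicircular.
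\end{abstract}

\maketitle

\section{Introduction}

The regularity of free convolutions with a semicircular law \cite{Biane} and of free convolution powers \cite{BB} is governed by the boundary behaviour of a subordination function. This function solves an equation of the form $\omega(b)=b+{\bf a}+h(\omega(b))$. In the scalar case its behaviour at a real point $\alpha$ is completely understood \cite{BB,BBH}. The limit $\omega(\alpha)$ exists and is the Denjoy--Wolff point of $w\mapsto\alpha+{\bf a}+h(w)$. When it is real, $h'(\omega(\alpha))\le1$ and $\omega'(\alpha)=(1-h'(\omega(\alpha)))^{-1}$.

The same equation describes operator-valued convolution powers and free convolution with operator-valued semicirculars \cite{ABFN}. Over a von Neumann algebra $\B$, Belinschi \cite[Theorem 4.2]{Bel} proved the following. Suppose that $\alpha=\alpha^*$, $v>0$, $y_n\downarrow0$, that $\omega(\alpha+iy_nv)$ converges in norm to a selfadjoint element $w_0$, and that
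\begin{equation}\label{hyp}
\frac{\Im\omega(\alpha+iy_nv)}{\|\Im\omega(\alpha+iy_nv)\|}\quad\text{converges in norm to an invertible element }\ell.
\end{equation}
Then, for every state $\varphi$ and every $u>0$,
\begin{equation}\label{concl}
\liminf_{z\to0}\frac{\varphi(\Im h(w_0+zu))}{\Im z}<\infty.
\end{equation}
Moreover, the resulting derivative $D$ satisfies $\|D(\ell)\|\le1$ \cite[Corollary 4.3]{Bel}.

We know of no later weakening of \eqref{hyp}. The Julia--Carath\'eodory theorems of \cite{AMY,B,MP} take a bounded Julia quotient as their hypothesis. The Wolff theorems of \cite{CR,BS} produce invariant horoballs for self-maps without fixed points. On the bidisk, Jury and Tsikalas \cite{JT} describe Denjoy--Wolff points by directional derivatives, a point of view close to ours.

In this note we determine the role of \eqref{hyp}. Without it, \eqref{concl} still holds for some state $\varphi$, with the optimal bound $\varphi(u)$. This is true for arbitrary approach and even for non-selfadjoint boundary values (Theorem \ref{state}). For all states, it suffices that the condition number of $\Im\omega$ be bounded along some sequence. This condition turns out to be \emph{equivalent} to the existence of $\ell>0$ with $D(\ell)\le\ell$. Under it, the convergence of $\omega$ need not be assumed: if $\Im\omega$ tends to zero along one nontangential sequence, then $\omega$ has a full nontangential limit in norm (Theorem \ref{main}). The scalar formula for $\omega'(\alpha)$ extends as well (Corollary \ref{deriv}).

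One would like simply to delete \eqref{hyp} from Belinschi's theorem. The resulting statement is false, already for tracial distributions over $M_2(\mathbb C)$. We characterize the convolution exponents, over any C${}^*$-algebra, and the semicircular variances, over matrix algebras, for which it is true (Theorems \ref{powers} and \ref{semi}).

The second section collects notation and basic inequalities. The third contains the estimate behind our convergence statements. The main results are stated and proved in the last two sections.

\section{Subordination functions, positive maps and derivatives}

\subsection{The subordination equation}
Let $\B\subseteq\A$ be a unital inclusion of C${}^*$-algebras, $\X=\X^*\in\A$, ${\bf a}={\bf a}^*\in\B$, and let $\eta\colon\A\to\B$ be completely positive. We write $v>0$ if $v$ is positive and invertible, and then put $\kappa(v)=\|v\|\|v^{-1}\|$. On $\Hp(\B)=\{w\in\B\colon\Im w>0\}$ define
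$$
h(w)=\eta\left[(\X-w)^{-1}\right],\qquad f_b(w)=b+{\bf a}+h(w),\qquad H(w)=w-{\bf a}-h(w).
$$
For $b\in\Hp(\B)$, the map $f_b$ has a unique fixed point $\omega(b)$ in $\Hp(\B)$, and all its orbits converge to $\omega(b)$ in norm; see \cite[Theorem 8.4]{ABFN} and \cite[Section 2.3]{Bel}. Thus $\omega$ is a bijection, with inverse $H$, from $\Hp(\B)$ onto
$$
\Omega=\{w\in\Hp(\B)\colon\Im h(w)<\Im w\}.
$$
The map $\eta$ has a normal completely positive extension $\A^{**}\to\B^{**}$, so all these functions extend to $\Hp(\B^{**})$. We keep the same names for the extensions.

For $\alpha=\alpha^*$, put $s_\alpha(b)=\|b-\alpha\|\|(\Im b)^{-1}\|$. We say that $b\to\alpha$ \emph{nontangentially} if $b\to\alpha$ and $s_\alpha(b)$ stays bounded. Limits are in norm unless stated otherwise.

\subsection{Difference quotients}
Recall that $\left(\begin{smallmatrix}m&z\\z^*&c\end{smallmatrix}\right)\ge0$ implies $2\Im z\le m+c$ and $\|z\|^2\le\|m\|\|c\|$. When $c>0$, it is equivalent to $zc^{-1}z^*\le m$. For $\Im w>0$ and $\Im w'\ge0$, let
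$$
Q(w,w')=(w-w'^*)(\Im w)^{-1}(w-w'^*)^*.
$$
The facts just recalled give, for any state $\varphi$,
\begin{equation}\label{Q}
\Im w\le Q(w,w'),\quad\|w-w'^*\|\le\|Q(w,w')\|,\quad|\varphi(w-w'^*)|\le\varphi(Q(w,w')).
\end{equation}

Consider the positive linear map
$$
T_w(c)=\eta\left[(\X-w^*)^{-1}c(\X-w)^{-1}\right],\qquad c\in\B.
$$
It satisfies $T_w(\Im w)=\Im h(w)$. Let $w,w'\in\Hp(\B)$, $z=w-w'^*$ and $c>0$. Conjugate $\left(\begin{smallmatrix}zc^{-1}z^*&z\\z^*&c\end{smallmatrix}\right)$ by $(\X-w')^{-1}\oplus(\X-w)^{-1}$ and apply $\eta$. By the resolvent identity,
\begin{equation}\label{pick}
\begin{pmatrix}T_{w'}(zc^{-1}z^*)&h(w)-h(w')^*\\h(w)^*-h(w')&T_w(c)\end{pmatrix}\ge0.
\end{equation}
This is a form of the Schwarz--Pick inequality; compare \cite[Proposition 3.1]{B}. The choices $c=\Im w$ and $c=1$ give
\begin{gather}
\Im h(w)\le T_{w'}(Q(w,w')),\label{julia}\\
\|h(w)-h(w')^*\|\le\|T_w\|^{1/2}\|T_{w'}\|^{1/2}\|w-w'^*\|.\label{lip}
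\end{gather}

If $w=\omega(b)$ and $v=\Im w$, then $T_w(v)=v-\Im b\le(1-\epsilon)v$ for some $\epsilon>0$. Hence $T_w$ has spectral radius less than one, and
$$
S_b=({\rm Id}-T_{\omega(b)})^{-1}=\sum_{k\ge0}T_{\omega(b)}^k
$$
is a positive map with $S_b(\Im b)=\Im\omega(b)$. A positive map attains its norm at $1$, so
\begin{equation}\label{norms}
\|T_{\omega(b)}^k\|\le\kappa(\Im\omega(b))\quad(k\ge0),\qquad\|S_b\|\le\|(\Im b)^{-1}\|\|\Im\omega(b)\|.
\end{equation}

\subsection{The Julia--Carath\'eodory derivative}
Fix $w_0=w_0^*\in\B$ and put $Y=\X-w_0$. We have
\begin{equation}\label{imh}
\Im h(w)=\eta\left[\left((\X-w)(\Im w)^{-1}(\X-w)^*\right)^{-1}\right].
\end{equation}
Hence, for $u>0$ in $\B^{**}$,
$$
D_y(u):=\frac{\Im h(w_0+iyu)}{y}=\eta\left[(Yu^{-1}Y+y^2u)^{-1}\right]
$$
increases as $y\downarrow0$. When it is bounded, we denote its supremum in $\B^{**}$ by $D(u)$.

Let $\eta=V^*\pi(\cdot)V$ be a normal unital Stinespring dilation of $\eta\colon\A^{**}\to\B^{**}$. For $A>0$ in $\A^{**}$ and $c>0$ in $\B^{**}$,
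\begin{equation}\label{flip}
\eta[A^{-1}]\le c\iff Vc^{-1}V^*\le\pi(A),
\end{equation}
since both sides say that $\|\pi(A)^{-1/2}Vc^{-1/2}\|\le1$. The same holds with strict inequalities. In particular,
\begin{equation}\label{lmi}
D_y(u)\le c\ \text{ for all }y>0\iff Vc^{-1}V^*\le\pi(Yu^{-1}Y).
\end{equation}
It follows that if $D(u)$ exists for one $u>0$, then it exists for all, and $D$ is order preserving and positively homogeneous. We then say that $h$ has a \emph{finite derivative} at $w_0$.

By the classical Julia--Carath\'eodory theorem, the left side of \eqref{concl} equals $\sup_y\varphi(D_y(u))$. By uniform boundedness, the conclusion of Belinschi's theorem therefore says exactly that $h$ has a finite derivative at $w_0$.

As in the classical theory, bounded difference quotients give a finite derivative. Indeed, by \eqref{julia},
\begin{equation}\label{cara}
w_n\to w_0,\ \ \|T_{w_n}\|\le K\quad\Longrightarrow\quad\|\Im h(w)\|\le K\|Q(w,w_0)\|
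\end{equation}
for all $w\in\Hp(\B^{**})$. In particular $\|D(u)\|\le K\|u\|$.

\section{One value of $\Im\omega$ controls the oscillation of $\omega$}

For $\B=\mathbb C$, the existence of boundary limits follows from the continuity of Denjoy--Wolff points \cite{BBH}. This continuity fails for $\B=\mathbb C^2$ (Remark \ref{ex}). We replace it by an estimate obtained by applying the next lemma twice.

\begin{lemma}\label{compare}
Let $b,b'\in\Hp(\B)$ and $q>0$. Put $z=\omega(b)-\omega(b')^*$, $\delta=b-b'^*$ and $p=S_b(q)$. Then
\begin{equation}\label{c1}
zp^{-1}z^*\le S_{b'}(\delta q^{-1}\delta^*).
\end{equation}
If $S_b(p)\le Lp$ for a number $L$, then $L\ge1$ and
\begin{equation}\label{c2}
zp^{-1}z^*\le2\sum_{k\ge0}\Big(1-\frac1{2L}\Big)^kT_{\omega(b')}^k(\delta q^{-1}\delta^*).
\end{equation}
\end{lemma}

\begin{proof}
Write $w=\omega(b)$ and $w'=\omega(b')$. Suppose that $c>0$ and $\theta\in(0,1]$ satisfy
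\begin{equation}\label{super}
q+\theta^{-1}T_w(c)\le c.
\end{equation}
The upper right entry in \eqref{pick} is $z-\delta$. That matrix stays positive when its diagonal entries are multiplied by $\theta$ and $\theta^{-1}$, respectively. Adding $\left(\begin{smallmatrix}\delta q^{-1}\delta^*&\delta\\\delta^*&q\end{smallmatrix}\right)$ and using \eqref{super}, we get
$$
zc^{-1}z^*\le\delta q^{-1}\delta^*+\theta T_{w'}(zc^{-1}z^*).
$$
Since $T_{w'}$ has spectral radius less than one, iteration gives
$$
zc^{-1}z^*\le\sum_{k\ge0}\theta^kT_{w'}^k(\delta q^{-1}\delta^*).
$$
The choice $c=p$, $\theta=1$ proves \eqref{c1}.

If $S_b(p)\le Lp$, then $L\ge1$ because $S_b(p)\ge p$. Take $c=p+S_b(p)/L$ and $\theta=1-1/(2L)$. Then $c\le2p$, and
$$
c-T_w(c)=q+p/L\ge q+(1-\theta)c.
$$
This implies \eqref{super}, and \eqref{c2} follows.
\end{proof}

For $\Im b\ge0$ define
$$
\rho(b)=\inf_{b_1\in\Hp(\B)}\|b_1-b^*\|\,\|(\Im b_1)^{-1}\|\,\|\Im\omega(b_1)\|.
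$$
This function is upper semicontinuous. Consequently,
\begin{equation}\label{rho}
\begin{gathered}
\text{if $\Im\omega(b_n)\to0$ for one nontangential sequence $b_n\to\alpha=\alpha^*$,}\\
\text{then $\rho(\alpha)=0$ and }\lim_{b\to\alpha}\rho(b)=0.
\end{gathered}
\end{equation}

\begin{prop}\label{key}
Let $b,b'\in\Hp(\B)$ and $L=2\rho(b)\|(\Im b)^{-1}\|$. Then $L\ge1$ and
$$
Q(\omega(b),\omega(b'))\le2\sum_{k\ge0}\Big(1-\frac1{2L}\Big)^kT_{\omega(b')}^k(Q(b,b')).
$$
\end{prop}

\begin{proof}
By \eqref{c2} with $q=\Im b$, it suffices to prove that $S_b(v)\le Lv$, where $v=\Im\omega(b)$. Let $\psi$ be any state. The state $\varphi=\psi\circ S_b/\psi(S_b(1))$ satisfies $\varphi\circ T_{\omega(b)}\le\varphi$.

Fix $b_1\in\Hp(\B)$, and put $N=\|S_{b_1}\|$ and $p=S_{b_1}(1)$. Then $p\le N$, so $S_{b_1}(p)\le Np$. Apply \eqref{c2} to the pair $(b_1,b)$, with $q=1$, and evaluate $\varphi$. For $z=\omega(b_1)-\omega(b)^*$ we obtain
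$$
N^{-1}\varphi(zz^*)\le\varphi(zp^{-1}z^*)\le4N\|b_1-b^*\|^2.
$$
As $v\le\Im z$, this gives $\varphi(v)\le2N\|b_1-b^*\|$. Use \eqref{norms} and take the infimum over $b_1$ to get $\varphi(v)\le2\rho(b)$. Since $\psi$ was arbitrary,
$$
S_b(v)\le2\rho(b)S_b(1)\le2\rho(b)\|(\Im b)^{-1}\|S_b(\Im b)=Lv.
$$
\end{proof}

For later use, note that this $L$ satisfies
\begin{equation}\label{LQ}
4L\|Q(b,\alpha)\|\le8\rho(b)s_\alpha(b)^2,\qquad\alpha=\alpha^*.
\end{equation}

\section{The boundary values of $\omega$}

\subsection{A distinguished state}
We begin with the part of the scalar theory that needs no form of \eqref{hyp}.

\begin{thm}\label{state}
Let $b_n\in\Hp(\B)$ and suppose that $\omega(b_n)\to w_0$, where $\Im w_0$ is not invertible. There is a state $\varphi$ on $\B$ such that $\varphi(\Im w_0)=0$ and
$$
\frac{\varphi(\Im h(w_0+iyu))}{y}\le\varphi(u)\qquad\text{for all }y>0\text{ and all }u>0\text{ in }\B.
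$$
If, in addition, $w_0=w_0^*$ and $b_n\to\alpha=\alpha^*$ nontangentially, then $\varphi(Q(\omega(b),w_0))\to0$ as $b\to\alpha$ nontangentially. In particular, $\varphi\circ\omega$ then has nontangential limit $\varphi(w_0)$ at $\alpha$.
\end{thm}

\begin{proof}
Write $T_n=T_{\omega(b_n)}$, $v_n=\Im\omega(b_n)$ and $v_0=\Im w_0$. Choose a state $\psi$ with $\psi(v_0)=0$, and put $\epsilon_n=\psi(v_n)^{1/2}$, so that $\epsilon_n\to0$. The positive functional $\sum_{k\ge0}(1+\epsilon_n)^{-k}\psi\circ T_n^k$ has norm at least one. Normalize it to a state $\varphi_n$. Since $T_n^k(v_n)\le v_n$, we have
$$
\varphi_n\circ T_n\le(1+\epsilon_n)\varphi_n,\qquad\varphi_n(v_n)\le\epsilon_n(1+\epsilon_n).
$$
Let $\varphi$ be a weak${}^*$ cluster point of $(\varphi_n)$. Then $\varphi(v_0)=0$, and \eqref{julia} gives
$$
\varphi(\Im h(w))\le\varphi(Q(w,w_0)),\qquad w\in\Hp(\B).
$$
The first assertion follows, because
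$$
Q(w_0+iyu,w_0)=yu+3v_0+v_0(v_0+yu)^{-1}v_0\le yu+4v_0.
$$

For the second, fix $b$. Proposition \ref{key} gives, for large $n$,
$$
\varphi_n(Q(\omega(b),\omega(b_n)))\le\frac{2\|Q(b,b_n)\|}{1-(1+\epsilon_n)(1-\frac1{2L})}.
$$
By \eqref{LQ}, $\varphi(Q(\omega(b),w_0))\le8\rho(b)s_\alpha(b)^2$. Now apply \eqref{rho} and \eqref{Q}.
\end{proof}

The bound $\varphi(u)$ is optimal, as $\B=\mathbb C$, $h(w)=-1/w$, $w_0=1$ shows.

\subsection{Wolff points}
We next identify the exact operator-valued counterpart of the inequality $h'(w_0)\le1$.

\begin{prop}\label{wolff}
For $w_0=w_0^*\in\B$ and $K\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] There are $w_n\in\Omega$ with $w_n\to w_0$ and $\kappa(\Im w_n)\le K$.
\item[(b)] The function $h$ has a finite derivative at $w_0$, and $D(\ell)\le\ell$ for some $\ell\in\B^{**}$ with $K^{-1}\le\ell\le1$.
\end{enumerate}
One may take for $\ell^{-1}$ any weak${}^*$ cluster point of $\|\Im w_n\|(\Im w_n)^{-1}$. Moreover, under these conditions $h(w)$ has a selfadjoint limit $h(w_0)\in\B$ as $w\to w_0$ nontangentially in $\Hp(\B^{**})$, and $h(w_n)\to h(w_0)$ for every sequence as in {\rm(a)}.
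\end{prop}

\begin{proof}
Assume (a) and put $p_n=\|\Im w_n\|(\Im w_n)^{-1}$, so that $1\le p_n\le K$. By \eqref{imh} and \eqref{flip}, the inequality $\Im h(w_n)\le\Im w_n$ reads
$$
Vp_nV^*\le\pi\left((\X-w_n)p_n(\X-w_n)^*\right)=\pi(Yp_nY)+o(1).
$$
Any weak${}^*$ cluster point $p$ thus satisfies $VpV^*\le\pi(YpY)$. By \eqref{lmi}, (b) holds with $\ell=p^{-1}$.

Assume (b), and fix $y>0$ and $\epsilon>0$ with $\epsilon(1+\|V\|^2)<y^2/K$. By Kaplansky's theorem, there is a net $p_j\in\B$ with $1\le p_j\le K$ which converges $\sigma$-strongly to $\ell^{-1}$. By \eqref{lmi} and \eqref{flip}, $\eta[(Y\ell^{-1}Y+\epsilon)^{-1}]\le\ell$. Hence the bounded nets
$$
e_j=\left(\eta\left[(Yp_jY+\epsilon)^{-1}\right]-p_j^{-1}\right)_+,\qquad d_j=p_j-(p_j^{-1}+e_j)^{-1}
$$
tend to zero $\sigma$-strongly, and therefore weakly in $\B$. By \eqref{flip},
$$
V(p_j-d_j)V^*\le\pi(Yp_jY)+\epsilon.
$$
By Mazur's theorem, some convex combination of the $d_j$ has norm at most $\epsilon$. The same combination $p\in\B$ of the $p_j$ satisfies $1\le p\le K$ and
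$$
VpV^*<\pi(YpY+y^2p^{-1}).
$$
This says that $w_0+iyp^{-1}\in\Omega$. Letting $y\to0$ proves (a).

Finally, $\|T_{w_n}\|\le K$ by \eqref{norms}. Thus \eqref{cara} gives
$$
\|T_w\|\le\|(\Im w)^{-1}\|\|\Im h(w)\|\le Ks_{w_0}(w)^2.
$$
By \eqref{lip}, $h(w)-h(w')^*\to0$ when each of $w,w'$ tends to $w_0$, either nontangentially or along $(w_n)$. This proves the last assertion.
\end{proof}

\begin{defn}
Let $\alpha=\alpha^*\in\B$. A selfadjoint $w_0\in\B$ is a \emph{Wolff point} of $f_\alpha$, with constant $K$, if it satisfies Proposition \ref{wolff}(b) and $w_0=\alpha+{\bf a}+h(w_0)$.
\end{defn}

\begin{thm}\label{main}
Let $\alpha=\alpha^*\in\B$, and suppose that $\Im\omega(b_n)\to0$ for some sequence $b_n$ tending to $\alpha$ nontangentially. For $K\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a sequence $b_n'\to\alpha$ in $\Hp(\B)$, possibly tangential, with $\kappa(\Im\omega(b_n'))\le K$.
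\item[(b)] The map $f_\alpha$ has a Wolff point $w_0$ with constant $K$.
\end{enumerate}
In this case $f_\alpha$ has no other Wolff point, and $\omega(b)\to w_0$ in norm as $b\to\alpha$ nontangentially. For all $b\in\Hp(\B)$, $u>0$ and $y>0$,
\begin{equation}\label{bounds}
\|\omega(b)-w_0\|\le8K\rho(b)s_\alpha(b)^2,\qquad\frac{\|\Im h(w_0+iyu)\|}{y}\le K\|u\|.
\end{equation}
\end{thm}

\begin{proof}
Assume (a). By \eqref{Q}, Proposition \ref{key} and \eqref{norms},
$$
\|\omega(b)-\omega(b_n')^*\|\le4KL\|Q(b,b_n')\|.
$$
Thus \eqref{LQ} gives, for every $b\in\Hp(\B)$,
$$
\limsup_{n\to\infty}\|\omega(b)-\omega(b_n')^*\|\le8K\rho(b)s_\alpha(b)^2.
$$
By \eqref{rho}, the right side tends to zero as $b\to\alpha$ nontangentially. Hence $(\omega(b_n')^*)$ is a Cauchy sequence, and its limit $w_0$ is the nontangential limit of $\omega$. Since $\Im\omega(b_n)\to0$, the element $w_0$ is selfadjoint. Proposition \ref{wolff}, applied to $w_n=\omega(b_n')$, shows that $w_0$ is a Wolff point with constant $K$. The first bound in \eqref{bounds} has just been proved, and the second follows from \eqref{cara}.

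Conversely, let $w_0$ be any Wolff point, and take $w_n$ from Proposition \ref{wolff}(a). Then $b_n'=H(w_n)$ tends to $\alpha$ and $\omega(b_n')=w_n$, which proves (a). By the first part of the proof, $w_0$ is the nontangential limit of $\omega$ at $\alpha$, so it is unique.
\end{proof}

The hypotheses of \cite[Theorem 4.2]{Bel} imply those of Theorem \ref{main}, including (a). For the element $\ell$ in \eqref{hyp}, Proposition \ref{wolff} improves $\|D(\ell)\|\le1$ to $D(\ell)\le\ell$.

\begin{remark}\label{ex}
Let $\B=\mathbb C^2$ be the diagonal of $\A=M_2(\mathbb C)$. Take ${\bf a}=0$, $\eta(A)=(A_{22},A_{11})$ and $\X=\left(\begin{smallmatrix}0&\lambda\\\lambda&0\end{smallmatrix}\right)$. Then $h(w)=w/(\lambda^2-w_1w_2)$.
\begin{enumerate}
\item The limit in Theorem \ref{main} need not be unrestricted, even under \eqref{hyp}. For $\lambda=1$ we have $H(iv)=\frac{v_1v_2}{1+v_1v_2}\,iv$. Hence $\omega(iy)\to0$, with $\ell=1$. But $H(i,i\epsilon)\to0$ as $\epsilon\downarrow0$, so $(i,0)$ is also a cluster value of $\omega$ at $0$.
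\item The assumption $\Im\omega(b_n)\to0$ is needed. For $\lambda=0$, each $(t,-1/t)$ with $t\in\mathbb R\setminus\{0\}$ is a Wolff point of $f_0$, since its derivative fixes $(t^2,1)$. However, $\omega(iy)\to(i,i)$.
\end{enumerate}
\end{remark}

\subsection{The derivative of $\omega$}
Although $D$ need not be linear, the formula $\omega'=(1-h')^{-1}$ survives in the following form.

\begin{cor}\label{deriv}
Let $\alpha=\alpha^*$ and $u>0$ belong to $\B$, and put $\ell_y=\Im\omega(\alpha+iyu)/y$. Then $\liminf_{y\downarrow0}\|\ell_y\|<\infty$ if and only if $f_\alpha$ has a Wolff point at which $D(\ell)<\ell$ for some $\ell>0$ in $\B^{**}$. In this case, as $y\downarrow0$, $\ell_y$ increases to the unique solution $\ell_0>0$ in $\B^{**}$ of
$$
\ell_0-D(\ell_0)=u.
$$
\end{cor}

\begin{proof}
The Nevanlinna representation of $z\mapsto\varphi(\omega(\alpha+zu))$, for each state $\varphi$, shows that $\ell_y$ increases as $y\downarrow0$. Suppose it is bounded, with supremum $\ell_0$. Since $\ell_y\ge u$, Theorem \ref{main} applies, and $w_y=\omega(\alpha+iyu)$ tends to a Wolff point. For $\epsilon>0$ we have $\Im h(w_y)/y\le\ell_0-u+\epsilon$. By \eqref{imh} and \eqref{flip},
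$$
V(\ell_0-u+\epsilon)^{-1}V^*\le\pi\left((\X-w_y)\ell_y^{-1}(\X-w_y)^*\right).
$$
Let $y\to0$, use \eqref{lmi}, and let $\epsilon\to0$. This gives $u+D(\ell_0)\le\ell_0$.

Conversely, let $w_0$ be a Wolff point with $D(\ell)<\ell$. After rescaling $\ell$, we may assume $u+D(\ell)\le\ell$. For any $\ell>0$ with this property, work over $\B^{**}$ and put $b_t=H(w_0+it\ell)$. Then $\Im b_t\ge tu$ and $\omega(b_t)=w_0+it\ell$, so $S_{b_t}(u)\le\ell$. Also $b_t\to\alpha$ as $t\downarrow0$, by Proposition \ref{wolff}. For $b=\alpha+iyu$, inequalities \eqref{Q} and \eqref{c1}, with $q=\Im b$, give
$$
y\ell_y\le Q(\omega(b),\omega(b_t))\le S_{b_t}(Q(b,b_t)).
$$
Since $Q(b,b_t)\to yu$, we conclude that $\ell_y\le\ell$.

Thus $\ell_y$ is bounded, the Wolff point is unique, and $\ell_0$ is the least $\ell>0$ with $u+D(\ell)\le\ell$. As $D$ preserves order, $u+D(\ell_0)$ satisfies the same inequality, so it equals $\ell_0$. If $\ell$ is another solution of the equation, then $\ell\ge\ell_0$. Let $t\ge1$ be minimal with $\ell\le t\ell_0$. Then $\ell\le u+tD(\ell_0)=t\ell_0-(t-1)u$, which forces $t=1$.
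\end{proof}

\section{When no hypothesis on $\Im\omega$ is needed}

Call a selfadjoint $w_0$ a \emph{radial value} of $\omega$ if $w_0=\lim_{y\downarrow0}\omega(\alpha+iy)$ for some $\alpha=\alpha^*$. A radial value satisfies all the assumptions on $\omega$ in \cite[Theorem 4.2]{Bel} except possibly \eqref{hyp}.

\subsection{Free convolution powers}
Let $\beta\colon\B\to\B$ be completely positive, and let $\mu$ be the distribution of a bounded selfadjoint $\B$-valued random variable. By \cite{PV} (see \cite[Section 2.3]{Bel}), its reciprocal Cauchy transform has the form
$$
F_\mu(w)=w-\mu(\X)+\eta_\mu\left[(\X-w)^{-1}\right]
$$
with $\eta_\mu$ completely positive. The subordination function of $\mu^{\boxplus({\rm Id}+\beta)}$ corresponds to $\eta=\beta\circ\eta_\mu$ and ${\bf a}=-\beta(\mu(\X))$.

Every pair $(\X,\eta_0)$, with $\eta_0\colon\A\to\B$ completely positive, arises in this way from a centered $\mu$. Indeed, on the Hilbert module $\B\oplus(\A\otimes_{\eta_0}\B)$, take the distribution of $\left(\begin{smallmatrix}0&W^*\\W&\X\end{smallmatrix}\right)$ at the vector $1\oplus0$, where $Wb=1\otimes b$. The Schur complement formula gives $F_\mu(w)=w+\eta_0[(\X-w)^{-1}]$.

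\begin{thm}\label{powers}
For a unital {\rm C}${}^*$-algebra $\B$ and a completely positive map $\beta\colon\B\to\B$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $\mu$, $h$ has a finite derivative at every selfadjoint point of $\overline\Omega$.
\item[(b)] For every $\mu$, $h$ has a finite derivative at every radial value of $\omega$.
\item[(c)] For every state $\varphi$ there is $C_\varphi<\infty$ such that $\|\beta(c)\|\le C_\varphi\,\varphi(\beta(c))$ for all $c\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (c), and let $\varphi$ be the state of Theorem \ref{state}. Since $D_y(1)$ is the image under $\beta$ of a positive element, $\|D_y(1)\|\le C_\varphi$. This proves (a), and (a) implies (b).

Suppose that (c) fails for a state $\psi$. For $n\ge1$ choose $c_n\ge0$ with $\|\beta(c_n)\|=1$ and $\psi(\beta(c_n))\le16^{-n}$. Then choose $t_n\in(0,1]$ with $\sum4^nt_n(1+\|c_n\|)<\infty$. Take $\A=C([-1,1],\B)$, $\X(t)=t$, and
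$$
\eta_0(F)=\frac12\sum_{n\ge1}4^nt_n^2\,\psi\big(F(t_n)+F(-t_n)\big)\,c_n.
$$
For the corresponding $\mu$ we have ${\bf a}=0$ and
$$
h(iv)=i\sum_{n\ge1}4^n\psi\left(t_n^2v(t_n^2+v^2)^{-1}\right)\beta(c_n),\qquad v>0.
$$
Iterating $f_{iy}$ shows that $\omega(iy)=iv$ for some $v>0$. Now $t_n^2v(t_n^2+v^2)^{-1}$ is at most $v$ and at most $t_n$. The fixed point equation therefore gives $\psi(v)\le y+\psi(v)/3$, so $\psi(v)\le2y$, and then
$$
\|v\|\le y+\sum_{n\ge1}4^n\min\{2y,t_n\}\longrightarrow0\qquad(y\downarrow0).
$$
So $0$ is a radial value. At this point $D_y(1)\ge4^nt_n^2(t_n^2+y^2)^{-1}\beta(c_n)$ for every $n$, and (b) fails.
\end{proof}

\begin{remark}
If $\B$ is finite dimensional, (c) says that $\beta(c)$ is zero or invertible for each $c\ge0$. Indeed, both conditions mean that all the functionals $\varphi\circ\beta$ have the same support. For any $\B\ne\mathbb C$, (c) fails for $\beta=(t-1){\rm Id}$. Thus \eqref{hyp} cannot be omitted for the ordinary powers $\mu^{\boxplus t}$, $t>1$.
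\end{remark}

\subsection{Matrix semicirculars}
Let $\B=M_d(\mathbb C)$, $d\ge2$, with normalized trace $\tr$. Let $A_1,\dots,A_N\in\B$ be selfadjoint and not all zero, and put $\beta(c)=\sum_jA_jcA_j$. Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, let $\X=\X^*\in M_d(\mathcal M)$, and put $\E={\rm Id}\otimes\tau$. Adding to $\X$ a free semicircular of variance $\beta$ corresponds to $\eta=\beta\circ\E$ and ${\bf a}=0$. Norms $\|\cdot\|_2$ refer to $\tr\otimes\tau$.

\begin{thm}\label{semi}
The following are equivalent.
\begin{enumerate}
\item[(a)] For every $(\mathcal M,\tau,\X)$, $h$ has a finite derivative at every selfadjoint point of $\overline\Omega$.
\item[(b)] For every $(\mathcal M,\tau,\X)$, $h$ has a finite derivative at every radial value of $\omega$.
\item[(c)] There are no projections $0\ne e\le f$ in $\B$ with $\operatorname{rank}e+\operatorname{rank}f=d$ and $fA_je=0$ for all $j$.
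\end{enumerate}
If they hold, there is a constant $C_\beta$, depending only on $\beta$, such that
\begin{equation}\label{L2}
\|(\X-w)^{-1}\|_2\le C_\beta\|\X-w\|^d,\qquad w\in\Omega.
\end{equation}
\end{thm}

Condition (c) holds if some real linear combination of the $A_j$ is positive definite. It also holds if $\beta$ increases the rank of every nontrivial projection. It fails for the single matrix $A_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

To prove \eqref{L2} we symmetrize before applying a Perron--Frobenius argument, an idea taken from \cite{AEK}. The use of determinants is in the spirit of operator scaling \cite{G,Kar}.

\begin{proof}
\emph{{\rm(c)} implies \eqref{L2} and {\rm(a)}.} Let $w\in\Omega$, and put $v=\Im w$, $r=(\X-w)^{-1}$, $M=\|\X-w\|$ and
$$
m=\E[\Im r]=\E[r^*vr]=\E[rvr^*]>0.
$$
Then $\beta(m)\le v$. Define $g>0$ by $g^2=v^{-1/2}(v^{1/2}mv^{1/2})^{1/2}v^{-1/2}$, so that $c:=gvg=g^{-1}mg^{-1}$. Put $\tilde r=g^{-1}rg^{-1}$. The positive maps
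$$
x\mapsto\sum_j(gA_jg)x(gA_jg),\qquad x\mapsto\tfrac12\E[\tilde r^*x\tilde r+\tilde rx\tilde r^*]
$$
both send $c$ to an element at most $c$, so their spectral radii are at most one. Both are selfadjoint on $L^2(\B,\tr)$, hence contractions there. Testing on $1$ gives
\begin{equation}\label{two}
\sum_j\tr\left((gA_jg)^2\right)\le1,\qquad\|\tilde r\|_2\le1.
\end{equation}

By (c) and compactness, there is $\epsilon>0$ such that
$$
\sum_j\sum_{k\le n,\ l\le d-n}|\langle A_j\xi_k,\xi_l\rangle|^2\ge\epsilon
$$
for every orthonormal basis $(\xi_k)$ and every integer $1\le n\le d/2$. Apply this to an eigenbasis of $g^2$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. The first inequality in \eqref{two} gives $\lambda_n\lambda_{d-n}\le C:=d/\epsilon$. By symmetry this holds for $1\le n\le d-1$, so $\lambda_1\cdots\lambda_{d-1}\le C^{(d-1)/2}$.

The Fuglede--Kadison determinant $\Delta$ is multiplicative \cite{FK}, and is at most $\|\cdot\|_2$ by Jensen's inequality. Thus
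$$
1\ge\Delta(\tilde r)=\Delta(r)(\lambda_1\cdots\lambda_d)^{-1/d}\ge M^{-1}(\lambda_1\cdots\lambda_d)^{-1/d}.
$$
Therefore $\lambda_d\ge M^{-d}C^{-(d-1)/2}$, and
$$
\|r\|_2\le\lambda_1\le C/\lambda_{d-1}\le C/\lambda_d\le C^{(d+1)/2}M^d.
$$
This is \eqref{L2}. It bounds $\|T_w\|=\|\beta(\E[r^*r])\|$ on bounded subsets of $\Omega$, and (a) follows from \eqref{cara}.

Clearly (a) implies (b). For the rest of the proof, suppose that $e,f$ violate (c). We take $\mathcal M=L^\infty[0,1]$ and construct an almost everywhere invertible $\X$ such that $0$ is a radial value and $\beta(1)^{1/2}\X^{-1}\notin L^2$. This contradicts (b), because at $w_0=0$
$$
\tr D_y(1)=(\tr\otimes\tau)\left(\beta(1)(\X^2+y^2)^{-1}\right)\ \uparrow\ \|\beta(1)^{1/2}\X^{-1}\|_2^2\qquad(y\downarrow0).
$$
Below, $R>1$ is a large constant.

\emph{Case 1: $\beta(1)e\ne0$.} Put $P_1=e$, $P_2=f-e$, $P_3=1-f$. Choose $U\in\B$ with $U^*U=P_1$ and $UU^*=P_3$. Let $x(t)=Rt^{1/3}$, so that $\tau(x^{-2})=3R^{-2}$ and $\tau(x^{-4})=\infty$. For $0\le\epsilon\le1$ set
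$$
\X_\epsilon=x(U+U^*)+RP_2+\epsilon P_3,\qquad\X_\epsilon^{-1}=x^{-1}(U+U^*)+R^{-1}P_2-\epsilon x^{-2}P_1.
$$
Take $\X=\X_1$. Then $\X^{-1}$ is integrable and $\beta(1)^{1/2}\X^{-1}\notin L^2$. We show that $\omega(\alpha+iy)\to0$ for $\alpha=-\beta(\E[\X^{-1}])$.

Write $y=\epsilon^2$ and $g=\epsilon^{-1/2}P_1+P_2+\epsilon^{1/2}P_3$. Since $fA_je=0$, as $\epsilon\to0$ we have
$$
gA_jg\longrightarrow A_j^0:=P_1A_jP_3+P_2A_jP_2+P_3A_jP_1.
$$
Define $\beta_\epsilon$ and $\beta_0$ like $\beta$, with $gA_jg$ and $A_j^0$ in place of $A_j$. Then $C_0=\sup_{0\le\epsilon\le1}\|\beta_\epsilon\|$ is finite and independent of $R$. In the variable $\zeta=\epsilon^{-1}gwg$, the map $f_{\alpha+iy}$ becomes
\begin{equation}\label{scaled}
\zeta\mapsto i(P_1+\epsilon P_2+\epsilon^2P_3)+\beta_\epsilon(\E[F_\epsilon(\zeta)]),
\end{equation}
where
$$
F_\epsilon(\zeta)=\epsilon^{-1}\left((\X_\epsilon-\epsilon\zeta)^{-1}-\X_\epsilon^{-1}\right)=(\X_\epsilon-\epsilon\zeta)^{-1}\zeta\X_\epsilon^{-1}.
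$$

Let $\Gamma=(\X_\epsilon-i\epsilon P_1)^{-1}$. On the range of $P_2$, both $\Gamma$ and $\X_\epsilon^{-1}$ equal $R^{-1}$. On the range of $P_1+P_3$,
$$
\Gamma=\frac1{x^2+i\epsilon^2}\begin{pmatrix}-\epsilon&x\\x&i\epsilon\end{pmatrix},\qquad\X_\epsilon^{-1}=\frac1{x^2}\begin{pmatrix}-\epsilon&x\\x&0\end{pmatrix}.
$$
Each entry of their difference has modulus at most $\epsilon x^{-2}$. Pointwise in $t$, we obtain $\|\Gamma-\X_\epsilon^{-1}\|\le2\epsilon x^{-2}$ and $\|\Gamma\|\le3/(x+\epsilon)$. On the ball $\|\zeta-iP_1\|\le1/6$, a Neumann series gives $\|(\X_\epsilon-\epsilon\zeta)^{-1}-\Gamma\|\le3\epsilon x^{-2}$. Hence
\begin{equation}\label{dom}
\|F_\epsilon(\zeta)\|\le5x^{-2}\qquad\text{if }\|\zeta-iP_1\|\le1/6.
\end{equation}

Choose $R$ with $15C_0R^{-2}\le1/12$. For $\epsilon\le1/12$, the map \eqref{scaled} preserves this closed ball. The ball meets $\Hp(\B)$, so it contains the attracting fixed point $\zeta_\epsilon=\epsilon^{-1}g\,\omega(\alpha+iy)g$. By \eqref{dom} and dominated convergence, every cluster point $\zeta$ of $\zeta_\epsilon$, as $\epsilon\to0$, satisfies
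$$
\zeta=iP_1+\beta_0\left(\E[\X_0^{-1}\zeta\X_0^{-1}]\right).
$$
Each $A_j^0\X_0^{-1}$ commutes with $P_3$. Compressing by $P_3$ gives
$$
\|P_3\zeta P_3\|\le3C_0R^{-2}\|P_3\zeta P_3\|,
$$
so $P_3\zeta P_3=0$. Since $\epsilon^{1/2}g^{-1}\to P_3$, we conclude that $\omega(\alpha+iy)=\epsilon g^{-1}\zeta_\epsilon g^{-1}\to0$.

\emph{Case 2: $\beta(1)e=0$.} There are orthonormal vectors $\xi_1,\xi_2$ with $A_j\xi_1=0$ for all $j$ and $\beta(1)\xi_2\ne0$. Let $\X(t)$ equal $\left(\begin{smallmatrix}t^2&t\\t&R\end{smallmatrix}\right)$ on their span, and $R$ on its orthogonal complement. Then
$$
\beta(1)^{1/2}\X(t)^{-1}\xi_1=-\frac{\beta(1)^{1/2}\xi_2}{(R-1)t}
$$
is not square integrable. Let $P$ be the projection onto $\mathbb C\xi_2$, and put $\alpha=-\beta((R-P)^{-1})$. The map $f_{\alpha+iy}$ preserves the matrices of the form $iy\oplus w'$ on $\mathbb C\xi_1\oplus\xi_1^\perp$. By the Schur complement formula, it acts on them as
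$$
w'\mapsto iy+\beta\left(\E\left[\Big(R-\frac{t^2}{t^2-iy}P-w'\Big)^{-1}\right]-(R-P)^{-1}\right).
$$
For large $R$ this map is $\frac12$-Lipschitz on the unit ball, uniformly in $y$. Its value at $0$ tends to zero as $y\downarrow0$. For small $y$ it therefore preserves the unit ball, and its fixed point tends to zero. Thus $\omega(\alpha+iy)\to0$.
\end{proof}

\end{document}
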